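# Full Counting Statistics in the Boundary Sine-Gordon Model at Finite Temperature

Claude

*Autonomous unpublished manuscript*

We compute the large deviation function of the charge transferred through an interacting impurity, the boundary sine-Gordon model. The bias and the positive temperature are arbitrary, and the interaction parameter is any real number $0<g<1/2$. The result is a deformed Levitov-Lesovik formula, in which free fermions are replaced by a hyperbolic Calogero-Sutherland gas. It consists of one explicit integral equation, which gives the function directly at weak coupling or large bias, and by analytic continuation at all couplings. The proof starts from the real-time dynamics and uses no Bethe-ansatz assumption. We first show that, at every coupling, the large deviation function exists in the stationary state and is analytic. We then evaluate it by writing the Keldysh expansion as a limit of traces over Macdonald polynomials.

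## 1 Introduction

When two reservoirs at different chemical potentials are joined through an impurity, the charge $Q$ crossing the junction during a time $t$ is random. Its law $\Pi_Q$, defined by two projective measurements, is the full counting statistics. The generating function and the large deviation function are
$$P(s,t)=\sum_Q e^{sQ}\,\Pi_Q,\qquad F(s)=\lim_{t\to\infty}t^{-1}\log P(s,t).\tag{1}$$
For free fermions with transmission probability $\mathcal T$ and occupation numbers $n_1,n_2$, Levitov and Lesovik [1] found
$$F(s)=\int\frac{dk}{2\pi}\log\Big(1+\mathcal T\big[n_1(1-n_2)(e^s-1)+n_2(1-n_1)(e^{-s}-1)\big]\Big).\tag{2}$$
Bernard and Doyon [2] derived (2) from the time evolution of the resonant-level model. They asked how it is deformed by interactions, in particular in integrable models.

The basic example is the boundary sine-Gordon model. It describes an impurity in a Luttinger liquid with parameter $g$ [3], a quantum Hall point contact at $g=1/3$, and a particle hopping on a lattice with Ohmic friction [4]. At $g=1/4$ it is the field theory of the self-dual interacting resonant-level model [5].

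Its transport properties have a long history. For integer $1/g$, Fendley, Ludwig and Saleur [6] obtained the mean current from a kinetic equation for Bethe-ansatz quasi-particles. This approach was extended to the noise [7], to higher cumulants [8], and to the current at other values of $g$ [9]. Formulae for the current at general $g$ were proposed in [10, 11]. Saleur and Weiss [12] found $F$ at zero temperature, and their result was tested numerically in [13]. These results rest on a quasi-particle picture or on a continuation from equilibrium; see [14] for comparisons with the real-time expansion. The point $g=1/2$ reduces to free fermions [15]. At positive temperature we know of no formula for $F$ at general $g$, and of no proof at any $g<1/2$.

This paper provides both. Let $\kappa$ be the tunnelling amplitude, $T>0$ the temperature and $V$ the energy gained by a tunnelling charge. We use units with $2\pi T=1$ and put $\nu=V/2\pi T$. Units are restored by $F\to2\pi TF$ and $\kappa\to\kappa(2\pi T)^{g-1}$. Define
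$$w(k)=\frac{2\kappa^2}{\Gamma(g)^2}\Big|\Gamma\big(\tfrac g2+ik+\tfrac{i\nu}2\big)\,\Gamma\big(\tfrac g2+ik-\tfrac{i\nu}2\big)\Big|^2\big[\cosh(\pi\nu+s)-\cosh(2\pi k+i\pi g)\big],\tag{3}$$
$$K(k)=\int_{\mathbb R}dx\,e^{-ikx}\hat K(x),\qquad \hat K(x)=\frac{e^{-g|x|}-e^{-|x|}}{1-e^{-|x|}}.$$

**Theorem.** *Let $0<g<1/2$.*

*(i) For all real $\kappa,\nu,s$ the limit (1) exists. It is the same whether the counting starts in the decoupled state or in the stationary state, and it is real-analytic in $(\kappa,\nu,s)\in\mathbb R^3$. The variable $Q/t$ obeys a large deviation principle whose rate function is the Legendre transform of $F$.*

*(ii) If $\sup|w|\le1/6$, the equation*
$$\varphi(k)=\int\frac{dk'}{2\pi}\,K(k-k')\log\big(1+w(k')e^{\varphi(k')}\big)\tag{4}$$
*has a unique solution with $\sup|\varphi|\le1$, and*
$$F(s)=\int\frac{dk}{2\pi}\log\big(1+w(k)e^{\varphi(k)}\big).\tag{5}$$

*(iii) Let $\sum_nF_n\kappa^{2n}$ be the expansion of (5), given explicitly in (25). For every real $\kappa$,*
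$$F(s)=\lim_{r\downarrow0}\sum_{n\ge1}\frac{F_n\,\kappa^{2n}}{\Gamma(1+rn)}.$$

By Stirling's formula, $w(k)=O(|k|^{2g-2})$ and $\sup|w|\le C_g\kappa^2e^{|s|}(1+|\nu|)^{g-1}$. So (ii) applies at any coupling once the bias is large enough. Since $s$ enters only through $\cosh(\pi\nu+s)$, the fluctuation relation $F(s)=F(-s-V/T)$ is manifest.

Equation (4) is the Yang-Yang equation of the hyperbolic Calogero-Sutherland gas [16], with a complex Boltzmann weight $w$. Three limits, which lie outside the theorem, serve as checks.

- At $g=1$ the kernel vanishes. After subtracting its value at $s=0$, the integrand of (5) is that of (2), with $\mathcal T=4\pi^2\kappa^2/(1+4\pi^2\kappa^2)$.
- As $T\to0$, $K$ acts as $2\pi(1-g)\delta(k)$. Formal termwise integration over $|k|<|\nu|/2$ then gives the series of [12].
- As $g\to1/2$ with $\nu=0$, one finds $F_2=-112\,\zeta(3)\sinh^2s$, as in the free-fermion solution.

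Our main observation is that the Keldysh Coulomb gas has a lattice version built from Pieri coefficients of Macdonald polynomials. In it, the counting field is an imaginary offset between the lattices of positive and negative charges. Several tools are borrowed. Jack polynomials were applied to the equilibrium gas in [10]. Our Pieri formula is closely related to identities of Kaneko and Warnaar [17]. The passage from a Mayer expansion to a Yang-Yang equation follows Nekrasov and Shatashvili [18]. The transfer operator is akin to the hierarchy of Tanimura and Kubo [19], and we analyse it by arguments of Krein-Rutman and Reeh-Schlieder type.

Section 2 defines the model and proves (i). Section 3 proves (ii) and (iii). The appendices contain an irreducibility lemma and the estimates for the continuum limit.

## 2 The stationary state in the boundary sine-Gordon model

### 2.1 General discussion: the model and the measured charge

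In the interaction picture, the Hamiltonian at time $x$ is $\kappa(V_+(x)+V_-(x))$. The vertex operators $V_+$ and $V_-=V_+^*$ change the charge by $\pm1$. The decoupled biased thermal state is represented by a vector $\Omega$ of charge zero, with
$$\langle\Omega,V_{a_1}(x_1)\cdots V_{a_m}(x_m)\Omega\rangle=\delta_{\sum a_j,0}\;e^{-i\nu\sum a_jx_j}\prod_{j<l}\Big|2\sinh\frac{x_j-x_l}2\Big|^{2ga_ja_l}e^{i\pi ga_ja_l\,\mathrm{sgn}(x_j-x_l)}.\tag{6}$$
These are the standard free-boson correlation functions [4]. We use only formula (6) and the positivity of the scalar product.

Consider $n$ positive charges at $x_j$ and $n$ negative charges at $y_l$. By Cauchy's determinant identity, the modulus of (6) is
$$\Big|\det\frac1{2\sinh\frac{x_j-y_l}2}\Big|^{2g}\le\operatorname{per}\big[b(x_j-y_l)\big],\qquad b(x)=|2\sinh(x/2)|^{-2g},\tag{7}$$
where "per" is the permanent. As $2g<1$, this is locally integrable and no renormalisation is needed.

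A *history* of duration $t$ is a measurable function $A$ of the charge configurations $(a_j,x_j)_{j\le m}$, with $m\ge0$ and $0<x_1<\dots<x_m<t$, bounded by $C^{m+1}$ for some $C$. It defines the vector
$$A\Omega=\sum_m\sum_a\int dx\,A(a,x)\,V_{a_m}(x_m)\cdots V_{a_1}(x_1)\Omega .$$
Norm convergence follows from Section 2.2. Histories on consecutive intervals are concatenated by multiplication. The evolution $U$ is the history $(-i\kappa)^m$, and its tilted version is
$$E_t=\prod_j(-i\kappa e^{a_js/2}).$$

Suppose the contact is made at time $t_0\le0$ and the charge is measured at times $0$ and $t$. With $P_Q$ the charge projections, the generating function is
$$P_{t_0}(s,t)=\sum_{Q_0,Q}e^{sQ}\,\big\|P_{Q_0+Q}\,U(t,0)\,P_{Q_0}\,U(0,t_0)\Omega\big\|^2 .$$
As in [2], the stationary statistics is the limit $t_0\to-\infty$. For $t_0=0$ we have $P_0(s,t)=\|E_t\Omega\|^2$.

### 2.2 The transfer operator

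Let $\mathcal H=\ell^2(\mathbb Z)\otimes\mathcal F$, where $\mathcal F$ is the Fock space of oscillators $[\alpha_n,\alpha_m^\dagger]=\delta_{nm}$, $n,m\ge1$. Let $h$ be the coordinate on $\mathbb Z$, let $S$ raise it by one, and let $|0\rangle$ be the Fock vacuum at $h=0$. Put
$$N=\sum_n n\,\alpha_n^\dagger\alpha_n,\qquad \mathsf H=N+gh^2-i\nu h,\qquad \mathsf V_a=S^a\,e^{a\sum_n\sqrt{2g/n}\,\alpha_n^\dagger}\,e^{-a\sum_n\sqrt{2g/n}\,\alpha_n}.$$

**Proposition 2.1.** *For $\tau_0,\dots,\tau_m>0$,*
$$\big\|e^{-\tau_m\mathsf H}\,\mathsf V_{a_m}\cdots e^{-\tau_1\mathsf H}\,\mathsf V_{a_1}e^{-\tau_0\mathsf H}\big\|\le C^m\prod_{j=1}^m\big(1+\min(\tau_{j-1},\tau_j)^{-g}\big).\tag{8}$$

*Proof.* For one oscillator, real $u$ and $0<r<1$, normal ordering gives
$$e^{u\alpha^\dagger}r^{\alpha^\dagger\alpha}e^{-u\alpha}=e^{u^2/(1+r)}\,\mathcal W\,r^{\alpha^\dagger\alpha}\,\mathcal W,\qquad \mathcal W=e^{u(\alpha^\dagger-\alpha)/(1+r)},$$
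and $\mathcal W$ is unitary. Taking $r=e^{-2n\tau}$ and $u^2=2gr/n$,
$$\|e^{-\tau N}\mathsf V_ae^{-\tau N}\|\le\exp\sum_n\frac{2g}{n(e^{2n\tau}+1)}\le C(1+\tau^{-g}).$$
Apply this to the $j$-th vertex with $\tau=\frac12\min(\tau_{j-1},\tau_j)$. The remaining factors are contractions. $\square$

Each gap appears in (8) with a power at worst $-2g$. The integral of (8) over $\sum\tau_j=t$ is therefore at most $C_t^{m+1}/\Gamma((m+1)(1-2g))$. For $t\le1$, scaling gives the bound for $t=1$ times $C^mt^{m(1-g)}$. Hence all the series below converge in norm.

Define forward and backward vertices
$$\mathsf F_a=e^{-i\pi gah}\,\mathsf V_a,\qquad \mathsf B_a=e^{i\pi gah}\,\mathsf V_a .$$
For two histories $A,B$ of duration $t$, we define an operator $M(B,A)$ on $\mathcal H$. Insert $\mathsf F_a$ at each charge $a$ of a first configuration and $\mathsf B_{-a}$ at each charge $a$ of a second. Order all insertions in time, and put $e^{-\tau\mathsf H}$ on each gap of $[0,t]$. Then sum and integrate over both configurations with weight $A\bar B$. Concatenation of histories corresponds to the product of these operators, and
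$$\langle B\Omega,A\Omega\rangle=\langle0|M(B,A)|0\rangle.\tag{9}$$

To check (9), note that $h$ is the total charge inserted so far. The oscillators give $(1-e^{-|x-x'|})^{2gaa'}$ for each pair. By neutrality, the term $gh^2$ gives $e^{gaa'|x-x'|}$ for each pair, and the term $-i\nu h$ gives the bias factor of (6). The phase of a pair in (6) is $e^{\pm i\pi gaa'}$ according as its *earlier* member is forward or backward. The charges later than a given vertex sum to $-h$, which gives the phases in $\mathsf F_a$ and $\mathsf B_a$.

The operators $M(E_t,E_t)$ form a strongly continuous semigroup $e^{-t\mathcal L_s}$. For $t>0$ they are compact, and entire in $(\kappa,\nu,s)$. They are given by the Dyson series of
$$\mathcal L_s=\mathsf H+2\kappa\sum_{a=\pm}a\,\sin\pi(\chi+gh)\,\mathsf V_a,\qquad \chi=\frac{is}{2\pi}.\tag{10}$$
The measurement at time $0$ forces the two branches to carry the same charge. Thus
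$$P_{t_0}(s,t)=\langle0|\,e^{-t\mathcal L_s}\,1_{h=0}\,e^{t_0\mathcal L_0}|0\rangle.\tag{11}$$
The sine in (10) vanishes for $s=h=0$, so $\langle0|e^{-t\mathcal L_0}=\langle0|$ and the probabilities sum to one.

### 2.3 The large-time limit

Let $\kappa,\nu,s$ be real and write $\mathcal L=\mathcal L_s$. Complex conjugation, combined with $h\to-h$ and $\alpha_n\to-\alpha_n$, is an antiunitary involution. It fixes $\mathsf H$ and exchanges $\mathsf F_a$ with $\mathsf B_{-a}$, so it commutes with every $M(A,A)$. Its fixed vectors form a real Hilbert space $\mathcal H_{\mathbb R}$.

Let $\mathcal C\subset\mathcal H_{\mathbb R}$ be the closed convex cone generated by all vectors $M(A,A)|0\rangle$, and let $\mathcal C^*$ be its dual cone. Every $M(A,A)$ preserves $\mathcal C$. By (9), $|0\rangle\in\mathcal C\cap\mathcal C^*$.

**Proposition 2.2.** *If $\psi\in\mathcal C$ and $\psi'\in\mathcal C^*$ are non-zero, then $\langle\psi',e^{-t\mathcal L}\psi\rangle>0$ for all $t>0$.*

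*Proof.* The form $(B,A)\mapsto\langle\psi',M(B,A)\psi\rangle$ is positive semidefinite. If it vanishes at $(E_t,E_t)$, then by Cauchy-Schwarz it vanishes at $(B,E_t)$ for all $B$. Appendix A shows that this forces $\psi=0$ or $\psi'=0$. $\square$

**Proposition 2.3.** *There are a real number $F$ and non-zero vectors $\psi_0\in\mathcal C$, $\psi_0'\in\mathcal C^*$ such that $e^{-t(\mathcal L+F)}\to|\psi_0\rangle\langle\psi_0'|$ exponentially fast in norm.*

*Proof.* By Proposition 2.2 neither cone contains a line. By duality, each spans a dense subspace of $\mathcal H_{\mathbb R}$.

Since $P_0(s,t)P_0(-s,t)\ge1$, the semigroup decays at most exponentially, so $\mathcal L$ has non-empty spectrum. Let $-F$ be its least real part. By compactness, finitely many eigenvalues have this real part, and they are separated from the others by a gap.

Take $\psi\in\mathcal C$ and $\psi'\in\mathcal C^*$. For $\mathrm{Re}\,p>F$, the function $\langle\psi',(p+\mathcal L)^{-1}\psi\rangle$ is the Laplace transform of a non-negative function. Its modulus is therefore at most its value at $\mathrm{Re}\,p$. By density, $p=F$ is a pole of the resolvent, of maximal order $m$ among the poles on $\mathrm{Re}\,p=F$.

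The operator $D=\lim_{p\downarrow F}(p-F)^m(p+\mathcal L)^{-1}$ preserves $\mathcal C$. Choose $\psi,\psi'$ with $D\psi\neq0$ and $D^*\psi'\ne0$. If $m>1$, then $D^2=0$ and $\langle D^*\psi',e^{-\mathcal L}D\psi\rangle=0$, contradicting Proposition 2.2. So all these poles are simple.

Let $\mathsf P$ be the sum of their spectral projections and $X=\mathsf P\mathcal H_{\mathbb R}$. By recurrence of finitely many phases, $e^{-t_n(\mathcal L+F)}\to\mathsf P$ along some sequence $t_n\to\infty$. Using also the times $t_n-1$, we see that $\mathsf P$ and $e^{\mathcal L}\mathsf P$ both preserve $\mathcal C$. Hence the cone $\mathcal C\cap X$ spans $X$, and each of its elements is $e^{-\mathcal L}\psi$ for some $\psi\in\mathcal C$.

If $\dim X>1$, this cone has a non-zero boundary point $e^{-\mathcal L}\psi$ and a non-zero supporting functional $\ell$ vanishing there. Then $\ell\circ\mathsf P\in\mathcal C^*$ contradicts Proposition 2.2. So $\mathsf P$ has rank one. Since it preserves $\mathcal C$, it has the stated form. $\square$

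*Proof of part (i).* At $s=0$ we have $F=0$. So $e^{t_0\mathcal L_0}|0\rangle$ converges, as $t_0\to-\infty$, to a vector $\psi_{\rm stat}\in\mathcal C$ with $\langle0|\psi_{\rm stat}\rangle=1$. By (11), the stationary statistics exists.

Multiplying a history by $e^{i\mu\sum a_j}$ shows that $e^{i\mu h}$ preserves $\mathcal C$ for real $\mu$. So does its average $1_{h=0}$. Thus, for every $t_0\in[-\infty,0]$, (11) equals $\langle0|e^{-t\mathcal L}\psi\rangle$ with $0\neq\psi\in\mathcal C$. By Propositions 2.2 and 2.3, this is asymptotic to $ce^{tF}$ with $c>0$.

The number $e^F$ is a simple, strictly dominant eigenvalue of the analytic family $e^{-\mathcal L}$, so $F$ is real-analytic. The large deviation principle follows from the Gärtner-Ellis theorem, which applies whenever the limit (1) is finite and differentiable on $\mathbb R$. $\square$

The second measurement protocol discussed in [2] amounts to omitting $1_{h=0}$ in (11). It therefore gives the same $F$.

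## 3 Transferred charges and the deformed Levitov-Lesovik formula

### 3.1 The Coulomb gas with a slowly varying coupling

Take positive charges at $x_1,\dots,x_n$ and negative charges at $y_1,\dots,y_n$. Let $h(x)$ be the total charge at times $\le x$, and define
$$W_n=\Big|\det\frac1{2\sinh\frac{x_j-y_l}2}\Big|^{2g}\prod_{j}4\sin\pi\big(\chi+gh(x_j)\big)\sin\pi\big(-\chi-gh(y_j)\big)\,e^{-i\nu(x_j-y_j)},\tag{12}$$
$$Z[f,f']=\sum_{n\ge0}\frac{\kappa^{2n}}{n!^2}\int dx\,dy\;W_n\prod_jf(x_j)f'(y_j).$$
By (10), $P_0(s,t)=Z[1_{[0,t]},1_{[0,t]}]$. We shall replace this sharp window by
$$f_\delta(x)=e^{-\delta x}(1-e^{-x})^{g-1}1_{x>0},\qquad f'=1,$$
for which an exact evaluation is possible. We treat $Z_\delta=Z[f_\delta,1]$ as a formal series in $\kappa^2$. Its coefficients are finite by (7). In this section $F_n$ denotes the coefficient of $\kappa^{2n}$ in the function $F$ of part (i).

**Proposition 3.1.** *As $\delta\downarrow0$, the coefficient of $\kappa^{2n}$ in $\delta\log Z_\delta$ tends to $F_n/n$.*

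*Proof.* The series $\log Z$ has the same form as $Z$, with $W_n$ replaced by its connected part
$$W^c_n=\sum(-1)^{r-1}(r-1)!\,W(S_1)\cdots W(S_r).$$
The sum runs over partitions of the $2n$ charges into neutral blocks.

Put $\tilde b(x)=b(x)e^{g|x|/2}\in L^1$, and suppose that the configuration has a gap of length $d\ge1$. If the two parts of a block on either side of the gap are neutral, its weight factorises up to a factor $1+O(e^{-d})$. If they are not, every term of the permanent (7) has a pair across the gap. The weight of the block is then at most $Ce^{-gd/2}\operatorname{per}[\tilde b]$. The connected part of an exactly factorised weight vanishes. Choosing the largest gap, we obtain
$$|W_n^c|\le C\,e^{-c\,\mathrm{diam}(x,y)}\operatorname{per}[\tilde b(x_j-y_l)],\tag{13}$$
with $C,c>0$ depending on $n$. So $u_n(x)=n!^{-2}\int W^c_n\,dy$ is translation invariant and bounded by $Ce^{-c\,\mathrm{diam}\,x}$.

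By perturbation of the dominant eigenvalue of $e^{-\mathsf H}$, we have $t^{-1}\log P_0\to F$ uniformly for small complex $\kappa$. The Taylor coefficients therefore converge, and (13) gives
$$F_n=\int u_n(0,x_2,\dots,x_n)\,dx_2\cdots dx_n .$$

The difference $f_\delta-e^{-\delta x}1_{x>0}$ is bounded by a fixed integrable function, so it contributes $O(1)$ to $\int u_n\prod_j f_\delta(x_j)\,dx$. Finally, $\delta\int_{\mathbb R_+^n}u_n\,e^{-\delta\sum x_j}dx\to F_n/n$ by dominated convergence. $\square$

### 3.2 A bilateral Pieri formula

Fix $n$ and a small $\varepsilon>0$. Put $q=e^{-\varepsilon}$, $[u]=2\sinh(\varepsilon u/2)$ and
$$G(u)=q^{gu/2}\frac{(q^{u+g};q)_\infty}{(q^u;q)_\infty},\qquad \vartheta(u)=\frac{2\pi\,q^{u(u-1)/2}}{\Gamma_q(u)\Gamma_q(1-u)},$$
where $\Gamma_q(u)=(1-q)^{1-u}(q;q)_\infty/(q^u;q)_\infty$. From the definitions,
$$\frac{G(u+1)}{G(u)}=\frac{[u]}{[u+g]},\qquad G(u)=\frac{\vartheta(u+g)}{\vartheta(u)}\,G(1-g-u),\qquad\vartheta(u+1)=-\vartheta(u).\tag{14}$$
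As $\varepsilon\to0$, $\Gamma_q\to\Gamma$ and $\vartheta(u)\to2\sin\pi u$.

For integers $\lambda_1\ge\dots\ge\lambda_n$, set $\xi_j=\lambda_j+g(n-j)$, $\xi_{jl}=\xi_j-\xi_l$ and $|\lambda|=\sum\lambda_j$. Let $\eta$ be attached to a second sequence $\mu$ in the same way. On symmetric functions of $z_j=e^{i\varepsilon k_j}$ we use the scalar product
$$(f,f')=\frac1{n!}\int_{|k_j|<\pi/\varepsilon}\prod_j\frac{\varepsilon\,dk_j}{2\pi}\;\frac{f\,\overline{f'}}{\prod_{j\ne l}G(ik_{jl})},\qquad k_{jl}=k_j-k_l .$$

Let $p_\lambda$ be the monic Macdonald Laurent polynomial with parameters $(q,q^g)$, multiplied by $\prod_{j<l}q^{g(1-g)/4}G(\xi_{jl})$. We need four facts from [20, Ch. VI, §§3, 4, 6, 9].

*Orthogonality.* The $p_\lambda$ form an orthogonal basis, with
$$(p_\lambda,p_\lambda)=m_\lambda^{-1}:=\prod_{j<l}G(\xi_{jl})\,G(\xi_{jl}+1-g).$$

*Pieri rule.* For the elementary symmetric polynomials $e_r$,
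$$e_r\,p_\lambda=\sum_{|I|=r}\Lambda_I(\xi)\,p_{\lambda+1_I},\qquad \bar e_r\,p_\lambda=\sum_{|I|=r}\Lambda_I(-\xi)\,p_{\lambda-1_I},\qquad\Lambda_I(\xi)=\prod_{j\in I,\,l\notin I}\frac{[\xi_{jl}+g]}{[\xi_{jl}]}.\tag{15}$$
The coefficient vanishes when the shifted sequence is not ordered.

*Kernel identity.* For $X,Y\in\mathbb C^n$, the following sum is symmetric under $X\leftrightarrow Y$:
$$\sum_{|I|=r}\Lambda_I(X)\prod_{j\in I}\prod_{l=1}^n\frac{[X_j+Y_l-g]}{[X_j+Y_l]}.\tag{16}$$

*Cauchy identity.* For $\delta>0$, with $\beta(u)=\Gamma_q(u+g)/(\Gamma_q(g)\Gamma_q(u+1))$,
$$\sum_{\lambda_n\ge0}q^{\delta|\lambda|}\,m_\lambda\,|p_\lambda(z)|^2\prod_j\beta(\xi_j)=\prod_{j,l}q^{-g\delta/2}\,G(\delta+ik_{jl}).\tag{17}$$

Now let $c\ne0$ be purely imaginary, with $\varepsilon|c|<\pi$, and define
$$\mathsf C_c(\lambda,\mu)=\prod_j\vartheta\big(c+g(1-j)\big)\prod_{j,l}G(\xi_j-\eta_l+c).$$
Apply the reflection formula in (14) to each factor with $\eta_l>\xi_j$. Since $\xi_j-\eta_l\equiv g(l-j)$ modulo $1$, the ratios of $\vartheta$ telescope in $l$. This gives
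$$\mathsf C_c(\lambda,\mu)=\prod_j\vartheta(c+gh_j)\prod_{j,l}G_c(\xi_j-\eta_l),\qquad h_j=\#\{l:\eta_l>\xi_j\}-(j-1),\tag{18}$$
where $G_c(u)=G(u+c)$ for $u\ge0$ and $G_c(u)=G(1-g-u-c)$ for $u<0$.

For positive charges at $\varepsilon\xi$ and negative charges at $\varepsilon\eta$, the integer $h_j$ is exactly $h(\varepsilon\xi_j)$. So (18) contains the Keldysh factors of (12). Appendix B shows that, uniformly in small $\varepsilon$,
$$m_\lambda m_\mu\,|\mathsf C_c(\lambda,\mu)|^2\le C\operatorname{per}\Big[\,\big|[\xi_j-\eta_l+c]\big|^{-2g}\Big].\tag{19}$$

**Proposition 3.2.** *Let $\omega_c(z)=\vartheta(c)\sum_{m\in\mathbb Z}G(m+c)z^m$. Then*
$$\Big(p_\mu\prod_j\omega_c(z_j),\;p_\lambda\Big)=\mathsf C_c(\lambda,\mu).$$

*Proof.* Define a sesquilinear form on symmetric Laurent polynomials by $\mathcal D(p_\mu,p_\lambda)=\mathsf C_c(\lambda,\mu)$. By (14), (15) and (16), with $X_j=1-c-\xi_j$ and $Y=\eta$,
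$$\mathcal D(e_rf,f')=\mathcal D(f,\bar e_rf').$$
The $e_r$ and $e_n^{-1}$ generate the algebra, so $\mathcal D(f,f')=\mathcal D(1,\bar ff')$.

At fixed $q$, our norm is equivalent to the one in which the Schur characters are orthonormal. Hence $\sup|\sqrt{m_\lambda}\,p_\lambda|$ grows at most polynomially in $\lambda$. By (19), $\sqrt{m_\lambda}\,\mathsf C_c(\lambda,0)$ decays exponentially. Therefore $\Phi=\sum_\lambda m_\lambda\mathcal D(1,p_\lambda)p_\lambda$ is a continuous symmetric function, and $\mathcal D(f,f')=(\Phi f,f')$.

To identify $\Phi$, take $\lambda=\mu+v$ with $v\in\mathbb Z^n$ fixed, and let all gaps $\mu_j-\mu_{j+1}$ tend to infinity. In the orthonormal basis, every coefficient in (15) tends to $1$. Consequently $\sqrt{m_\lambda m_\mu}\,(\Phi p_\mu,p_\lambda)$ tends to the Fourier coefficient of $z^v$ in $\Phi$. This holds first for polynomials, and then for continuous functions by uniform approximation.

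On the other hand, $G(u)\sim q^{gu/2}$ as $\mathrm{Re}\,u\to+\infty$. So the factors $j\ne l$ in (18) cancel $\sqrt{m_\lambda m_\mu}$ in the limit. Also $h_j=1_{v_j<0}$. By (14), what remains is $\prod_j\vartheta(c)G(v_j+c)$. Hence $\Phi=\prod_j\omega_c(z_j)$. $\square$

### 3.3 Determinant formula

**Proposition 3.3.** *Let $R(u)=\Gamma(1+u)/\Gamma(g+u)$. For $\delta>0$, order by order in $\kappa^2$,*
$$Z_\delta=\sum_{n\ge0}\frac1{n!}\int\prod_j\frac{dk_j}{2\pi}\,w(k_j)\;\det\Big[\frac1{\delta+ik_{jl}}\Big]\prod_{j,l}\frac{R(\delta+ik_{jl})}{R(ik_{jl})}.\tag{20}$$

*Proof.* By continuity we may assume $s\ne0$. Put
$$\Phi_\pm=\prod_j\omega_{\pm\chi}(e^{\mp i\varepsilon\nu/2}z_j).$$
Multiply (17) by $\Phi_+\Phi_-$ and integrate. On the left, insert the basis $p_\mu$ between $\Phi_+$ and $\Phi_-$. Proposition 3.2 and the homogeneity of the $p_\lambda$ give
$$\begin{aligned}&\sum_{\lambda_n\ge0}\sum_\mu q^{\delta|\lambda|}\prod_j\beta(\xi_j)\;m_\lambda m_\mu\,\mathsf C_\chi(\lambda,\mu)\,\mathsf C_{-\chi}(\mu,\lambda)\,e^{-i\varepsilon\nu(|\lambda|-|\mu|)}\\&\qquad=\frac{q^{-g\delta n^2/2}}{n!}\int\prod_j\frac{\varepsilon\,dk_j}{2\pi}\;\Phi_+\Phi_-\,\frac{\prod_{j,l}G(\delta+ik_{jl})}{\prod_{j\ne l}G(ik_{jl})}.\end{aligned}\tag{21}$$
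Multiply by $(\kappa^2\Gamma(g)\varepsilon^{1+g})^n$ and let $\varepsilon\to0$. Appendix B supplies the following limits and justifies dominated convergence on both sides.

On the left, set $x=\varepsilon\xi$ and $y=\varepsilon\eta$. For distinct positions,
$$G_c(\xi_j-\eta_l)\to\Big|2\sinh\frac{x_j-y_l}2\Big|^{-g},\qquad m_\lambda\to\prod_{j<l}\Big|2\sinh\frac{x_j-x_l}2\Big|^{2g},$$
and $\Gamma(g)\varepsilon^{g-1}\beta(\xi_j)\to(1-e^{-x_j})^{g-1}$. By (18), the matrix $\mathsf C_\chi$ gives the factors $2\sin\pi(\chi+gh(x_j))$. In $\mathsf C_{-\chi}$ the roles of the charges are reversed, and it gives $2\sin\pi(-\chi-gh(y_j))$. The left side is thus a Riemann sum for the $n$-th term of $Z_\delta$.

On the right, $\varepsilon\,\omega_c(e^{i\varepsilon k})$ tends to
$$\hat\omega_c(k)=\int dx\,\frac{2\sin\pi(c+g1_{x<0})}{|2\sinh(x/2)|^{g}}\,e^{ikx}=\frac{2|\Gamma(\frac g2+ik)|^2}{\Gamma(g)}\sin\pi\big(c+\tfrac g2-ik\big),\tag{22}$$
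where we used Euler's beta integral on each half-line. The product formula for sines gives
$$\kappa^2\,\hat\omega_\chi(k-\nu/2)\,\hat\omega_{-\chi}(k+\nu/2)=w(k).\tag{23}$$
For fixed $u$, $\varepsilon^gG(u)\to R(u)/u$. Finally, $R(0)=1/\Gamma(g)$ and
$$\frac{\prod_{j\ne l}ik_{jl}}{\prod_{j,l}(\delta+ik_{jl})}=\det\Big[\frac1{\delta+ik_{jl}}\Big].$$
Together these give (20). $\square$

### 3.4 The deformed Levitov-Lesovik formula

Formula (20) describes free fermions with a pair interaction of strength $\delta$, in a volume of order $1/\delta$. Mean-field theory therefore becomes exact as $\delta\to0$, as we now prove.

**Proposition 3.4.** *Equations (4) and (5) hold as identities of formal series in $\kappa^2$.*

*Proof.* Gauss's integral for the digamma function gives $R'(u)/R(u)=\int_0^\infty\hat K(x)e^{-ux}dx$. Hence
$$\Big|\frac{R(\delta+ik)}{R(ik)}\Big|^2=\exp\int dx\,e^{-ikx}\hat K(x)\frac{1-e^{-\delta|x|}}{|x|}=1+\delta\int dx\,e^{-ikx}\hat K_\delta(x),$$
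with $\hat K_\delta\to\hat K$ in $L^1$. The factors $j=l$ in (20) tend to $1$.

Expand the determinant into cycles, and the product over $j<l$ into bonds. Then $\log Z_\delta$ is the sum of the connected diagrams. A cycle of length $m$ carries the sign and symmetry factor $(-1)^{m-1}/m$.

Let $\hat w(x)=\int\frac{dk}{2\pi}w(k)e^{-ikx}$. It is bounded and continuous because $w\in L^1$, and it is integrable by (22) and (23). Fix the variables $x$ of all bonds. Each particle then has a weight $w_j(k)$ equal to $w(k)$ times a plane wave, so $\hat w_j$ is a translate of $\hat w$. A cycle contributes
$$\int\prod_{j=1}^m\frac{dk_j}{2\pi}\frac{w_j(k_j)}{\delta+i(k_j-k_{j+1})}=\int_{\mathbb R_+^m}du\;e^{-\delta\sum u_j}\prod_{j=1}^m\hat w_j(u_j-u_{j-1}),\tag{24}$$
with cyclic indices. Multiplied by $\delta$, this is bounded by $\|\hat w\|_\infty\|\hat w\|_1^{m-1}$. By dominated convergence in the differences $u_j-u_{j-1}$, it then tends to $\frac1m\int\frac{dk}{2\pi}\prod_jw_j(k)$.

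A diagram with $r$ cycles and $r'$ bonds is therefore $O(\delta^{r'-r})$. Connectedness requires $r'\ge r-1$, so only trees of cycles survive in $\delta\log Z_\delta$. A bond between cycles of lengths $m$ and $m'$ can be attached in $mm'$ ways. Proposition 3.1 now gives
$$F_n\kappa^{2n}=n\sum_{r=1}^n\frac1{r!}\sum_{\mathfrak t}\sum_{m_1+\dots+m_r=n}\int\prod_{j=1}^r\frac{dk_j}{2\pi}\frac{(-1)^{m_j-1}w(k_j)^{m_j}}{m_j^2}\prod_{\{j,l\}\in\mathfrak t}m_jm_l\,K(k_{jl}),\tag{25}$$
where $m_j\ge1$ and $\mathfrak t$ runs over the trees on $\{1,\dots,r\}$.

The factor $n=\sum m_j$ selects a root, with weight $m_j$. The sum over trees rooted at $(m,k)$ is $(-1)^{m-1}m^{-2}w(k)^me^{m\varphi(k)}$, where $m\varphi(k)$ is the sum over a single branch. A branch is a bond attached to another rooted tree, so
$$\varphi(k)=\int\frac{dk'}{2\pi}K(k-k')\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\big(w(k')e^{\varphi(k')}\big)^m .$$
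This is (4). Summing over the root gives (5). $\square$

*Proof of parts (ii) and (iii).* The function
$$\hat K(x)=e^{-g|x|/2}\,\frac{\sinh((1-g)x/2)}{\sinh(x/2)}$$
is a product of positive-definite functions. So $K\ge0$ and $\int K\,dk/2\pi=1-g$.

If $\sup|w|\le1/6$ and $\sup|\varphi|\le1$, then $|we^\varphi|\le e/6$. Both $-\log(1-e/6)$ and $e/(6-e)$ are less than $1$. Hence the right side of (4) is a contraction of the unit ball of $L^\infty$, also for complex $\kappa^2$. Its fixed point is analytic in $\kappa^2$. Since $w\in L^1$, the right side of (5) is analytic too.

By Proposition 3.4, this function has the same Taylor series as $F$. By part (i), the two agree on the whole real interval where $\sup|w|\le1/6$. This proves (ii).

By part (i), $\sum F_nz^n$ continues analytically along $[0,\infty)$. Mittag-Leffler's theorem [21, Ch. VIII] states that, for a power series with positive radius of convergence, $\sum F_nz^n/\Gamma(1+rn)$ tends to its continuation at every point reached along a segment from the origin. This proves (iii). $\square$

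## 4 Conclusion

For $0<g<1/2$ and $T>0$, we have determined the large-time counting statistics of the boundary sine-Gordon model from its dynamics. This answers the question of [2] for a family containing the field theories of the $1/3$ quantum Hall point contact and of the self-dual interacting resonant-level model. The Fermi factors of (2) become gamma functions, and the modes interact through the Calogero-Sutherland phase shift.

At strong coupling our formula is the analytic continuation of (5). We do not claim that (4) remains solvable on the real line there. It would be useful to find an equation adapted to that regime, and to relate it to the quasi-particle description of [6, 7, 8]. Zero temperature, unequal temperatures and the range $g\ge1/2$ are not treated here.

## A Irreducibility

**Lemma.** *Fix $t>0$ and $\psi,\psi'\in\mathcal H$. If $\langle\psi',M(B,E_t)\psi\rangle=0$ for all histories $B$ of duration $t$, then $\psi=0$ or $\psi'=0$.*

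*Proof.* Let $\mathcal K=\mathsf H+i\kappa\sum_ae^{as/2}\mathsf F_a$ generate the forward branch alone. Products of its semigroup with vertex operators at distinct times are defined by their Dyson series. They converge by (8) and are continuous in the times.

Call a set of operators *null* if
$$\langle\psi',e^{-(t-y_m)\mathcal K}O_m\cdots e^{-(y_2-y_1)\mathcal K}O_1\,e^{-y_1\mathcal K}\psi\rangle=0\tag{26}$$
for all $m\ge0$, all $O_j$ in the set and all $0<y_1<\dots<y_m<t$. The hypothesis says that $\{\mathsf B_+,\mathsf B_-\}$ is null. We enlarge this set, modifying one insertion at a time.

*Step 1: going round the thermal circle.* Let $\mathsf B_a(\sigma)=e^{-i\sigma\mathsf H}\mathsf B_ae^{i\sigma\mathsf H}$ for $0\le\sigma\le2\pi$. Up to a scalar, this is a conjugation by a unitary commuting with $\mathsf H$, so (8) still applies.

Insert $\mathsf B_a(\sigma)$ at a time $y$ in an interval free of other insertions. The result is continuous in $\zeta=y-i\sigma$, and we claim that it is analytic for $0<\sigma<2\pi$. By (8), it suffices to check this between eigenvectors of $N$ and $h$ at the ends of the interval, for fixed forward charges $(a',x)$ within it.

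In that case Wick's theorem gives an entire function of $\zeta$ times one factor per forward charge:
$$\Big(2\sinh\frac{\zeta-x}2\Big)^{2gaa'}\ \text{ if }y>x,\qquad e^{-2\pi igaa'}\Big(2\sinh\frac{x-\zeta}2\Big)^{2gaa'}\ \text{ if }y<x .$$
The phase comes from the definitions of $\mathsf F$ and $\mathsf B$. The two expressions are the same analytic function, because $\sinh\frac{\zeta-x}2$ lies in the lower half-plane.

The correlation function vanishes at $\sigma=0$, hence identically by Schwarz reflection. So we may add $\mathsf B_a(2\pi)$ to the null set. It is a non-zero multiple of $e^{-4\pi igah}\mathsf B_a$.

*Step 2: fusion.* Normal ordering gives
$$e^{\tau\mathsf H}\mathsf V_ae^{-\tau\mathsf H}\,\mathsf V_{-a}=c_\tau\,e^{a\sum\sqrt{2g/n}\,(e^{n\tau}-1)\alpha_n^\dagger}\;e^{2ga\tau h}\;e^{a\sum\sqrt{2g/n}\,(1-e^{-n\tau})\alpha_n},\tag{27}$$
with a scalar $c_\tau\sim\tau^{-2g}$. Consider, as $\tau\to0$, the operator
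$$\tau^{2g}\,e^{-\tau\mathcal K}\,\mathsf B_a(2\pi)\,e^{-\tau\mathcal K}\,\mathsf B_{-a}\,e^{-\tau\mathcal K}.$$
By (8) and scaling, the terms containing forward charges sum to $O(\tau^{1-g})$ in norm. The remaining term is uniformly bounded. By (27), it tends weakly to a non-zero multiple of $e^{-4\pi igah}$. So we may add $\mathsf U=e^{-4\pi igh}$ and its inverse.

*Step 3: removing the forward charges.* Insert $\mathsf U$ at the times $jt/L$, $0<j<L$. Insert also $\mathsf U^{1-L}$ at time $t$, which is allowed by continuity. Commuting these operators away multiplies each $\mathsf B_a$ by a phase, and each forward charge $(a,x)$ by $e^{4\pi iga\lfloor Lx/t\rfloor}$.

Since $0<g<1/2$, we have $e^{4\pi ig}\ne1$. These functions of $x$ therefore tend to zero weak-$*$ in $L^\infty$ as $L\to\infty$, and so do their tensor products. By (8), the sum of all terms containing forward charges tends to zero. Hence $\{\mathsf B_\pm\}$ is null with $\mathcal K$ replaced by $\mathsf H$ in (26).

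*Step 4: the free case.* The vectors on both sides of an insertion now lie in the range of $e^{-r(N+h^2)}$ for some $r>0$. This justifies the following differentiation and expansions.

Divide (27) by $c_\tau$ and differentiate at $\tau=0$. This adds the current $2gh+\sum_n\sqrt{2gn}\,(\alpha_n^\dagger+\alpha_n)$ to the null set. Its dependence on the insertion time $y$ is a convergent Laurent series in $e^y$, so we may add $h$, $\alpha_n$ and $\alpha_n^\dagger$ separately. We may then add their polynomials, and so the Weyl operators and $e^{i\mu h}$. By irreducibility of the Fock representation, we may add every bounded operator commuting with $h$.

Suppose that $\psi$ and $\psi'$ have non-zero components at $h=h_0$ and $h=h_1$ respectively. Choose rank-one operators as first and last insertions, so that (26) becomes a matrix element between the Fock vacua at $h_0$ and $h_1$. Between them, insert $|h_1-h_0|$ vertices $\mathsf B_a$ of the appropriate sign. Wick's theorem gives a non-zero product, a contradiction. $\square$

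## B Estimates for the continuum limit

Constants may depend on $n,g,s,\nu,\delta$, but not on small $\varepsilon$.

Let $\ell(u)=\log(1-q^u)$. Then $|\ell''(u)|\le(\mathrm{Re}\,u)^{-2}$ for $\mathrm{Re}\,u>0$, and
$$\log\big([u]^gG(u)\big)=\sum_{m\ge0}\big(\ell(u+m+g)-(1-g)\ell(u+m)-g\,\ell(u+m+1)\big).$$
Each term is an error of linear interpolation, so
$$G(u)=[u]^{-g}\,e^{O(1/\mathrm{Re}\,u)}\qquad(\mathrm{Re}\,u\ge g).\tag{28}$$
The same argument, with $1-g$ in place of $g$, gives
$$\Gamma_q(g)\,\beta(u)=\Big(\frac{1-q^{u+g}}{1-q}\Big)^{g-1}e^{O(1/(u+g))}\qquad(u\ge0).$$
These imply the pointwise limits used for the left side of (21).

*The left side of (21).* Since $\xi_{jl}\ge g$ for $j<l$, (28) gives $m_\lambda\le C\prod_{j<l}[\xi_{jl}]^{2g}$. It also gives $|G_c(u)|\le C|[u+c]|^{-g}$ for all real $u$; for $0\le u<g$, use one step of (14) and $c\ne0$. The factors $\vartheta$ in (18) are bounded. Cauchy's determinant identity now gives (19), exactly as in (7).

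View the summand as a step function on cells of side $\varepsilon$. After the rescaling in Proposition 3.3, it is bounded by
$$C\prod_jf_\delta(x_j)\,\operatorname{per}[b(x_j-y_l)],$$
which is integrable.

*The right side of (21).* By (14) and (28), the Fourier coefficients $\gamma_m$ of $\omega_c$ satisfy
$$|\gamma_m|\le C\varepsilon^{-g}(1+|m|)^{-g}e^{-g\varepsilon|m|/4},\qquad|\gamma_{m+1}-\gamma_m|\le C\varepsilon^{-g}(1+|m|)^{-1-g}.$$
The first bound shows that $\varepsilon\,\omega_c(e^{i\varepsilon k})$ is a uniformly bounded Riemann sum converging to (22). For $1\le|k|\le\pi/\varepsilon$, split the sum at $|m|=1/(\varepsilon|k|)$ and sum the tails by parts. This gives
$$|\varepsilon\,\omega_c(e^{i\varepsilon k})|\le C(1+|k|)^{g-1}.$$
Hence $\varepsilon^{2n}|\Phi_+\Phi_-|\le C\prod_j(1+|k_j|)^{2g-2}$, which is integrable because $g<1/2$.

It remains to bound $|G(\delta+ik)/G(ik)|$. Up to the term $-\varepsilon g\delta/2$, its logarithm is the real part of
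$$\sum_{m\ge0}\big(\ell(u+\delta+g)-\ell(u+\delta)-\ell(u+g)+\ell(u)\big)\Big|_{u=m+ik}.$$
The terms with $m\ge1$ are bounded by $g\delta/m^2$. For $m=0$, put $d=|1-q^{ik}|$. For fixed $r\ge0$, $|1-q^{r+ik}|$ is comparable to $d+\varepsilon r$. The corresponding factor is therefore at most
$$C\,\frac{d\,(d+\varepsilon\delta+\varepsilon g)}{(d+\varepsilon\delta)(d+\varepsilon g)}\le C .$$
So dominated convergence applies to both sides of (21).
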